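\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,xspace,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\pav}{\ensuremath{\mathit{PAV}}\xspace}
\newcommand{\av}{\ensuremath{\mathit{AV}}\xspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\FQ}{\mathrm{FQ}}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The Exact Complexity of Proportional Approval Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computing the winners of \emph{proportional approval voting} (\pav) is known to be NP-hard. We determine its exact complexity. Deciding whether a candidate wins is complete for $\Delta_2^p=\mathrm{P}^{\mathrm{NP}}$, even if agents are unweighted and no candidate has more than three approvals. With ballots of size two it is $\Theta_2^p$-complete. In general, with ballots of size at most $d$ and elections of size $s$, it is complete for polynomial time with $\log_2\lcm(1,\ldots,d)+O(\log s)$ NP queries. We then consider committees that no single swap improves. We show that finding one is PLS-complete, and that the worst-case number of swaps made by local search, on elections with $k$ seats and size polynomial in $k$, is $e^{(1+o(1))k}$ for every pivoting rule. This answers two questions of Kraiczy and Elkind.
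\end{abstract}

\section{Introduction}

Many collective decisions ask for a committee of $k$ candidates that reflects the approvals of a group of agents. \emph{Proportional Approval Voting} (\pav) is one of the principal rules for this task. An agent with $j$ approved candidates in the committee contributes $1+1/2+\cdots+1/j$ points, and a committee with the most points wins. The harmonic weights give the rule strong guarantees of proportional representation \citep{ABC17}.

These guarantees have a computational price. \citet{AGG14} proved that winner determination for \pav is NP-hard, already for ballots of size two. More precisely, it is NP-complete to decide whether some committee reaches a given score. An election, however, does not come with a target score. What we want to know is who wins, and a high-scoring committee does not certify this. For that question NP-hardness is only a lower bound.

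For other hard rules with unweighted agents, such as those of Dodgson and of Chamberlin and Courant, the winner problem is complete for $\Theta_2^p$ \citep{HHR97,SDM20}. Their scores take polynomially many values, so logarithmically many NP queries find the optimum. We show that \pav lies higher: its winner problem is complete for $\Delta_2^p$. The reason is arithmetic. Polynomially many unweighted agents with ballots of size $d$ can produce any multiple of $1/\lcm(1,\ldots,d)$ in $[0,1]$ as a score difference, and so can encode numbers with $\Theta(d)$ bits.

Our main theorem gives the complexity for every bound on the ballot size, both for deciding whether a candidate wins and for finding a winning committee. The hardness does not depend on tie-breaking. It needs only three approvals per candidate, which is best possible unless $\mathrm{P}=\mathrm{NP}$. We also extend the classification to a family of Thiele rules that contains the standard examples.

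We then turn to local search, the usual way of avoiding the hardness of \pav. We prove that even a locally optimal committee is hard to find, in the sense of PLS-completeness. Finally, we determine the worst-case number of improving swaps, including the base of the exponential.

\section{Related Work}

\citet{LS23} survey approval-based committee rules. The NP-hardness of \pav is due to \citet{AGG14} and \citet{SFL16}, and holds with two approvals per agent and three per candidate. Later work gave tight bounds on approximation \citep{DMMS20} and on exponential running time \citep{SVX22}. The rule is computable in polynomial time on interval domains \citep{Pet18,MS26,ALSV26}, and when each candidate has at most two approvals \citep{LaSo26}.

Closest to our main theorem is the work of \citet{SDM20}. They show that deciding whether a candidate belongs to a winning committee is $\Theta_2^p$-complete for the Chamberlin--Courant and Monroe rules. We know of no earlier completeness result for this problem under \pav. We pass from oracle computations to weighted optimization by the method of \citet{Kre88}. Our contribution is to realize the resulting binary weights with unweighted, sparse ballots.

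\citet{AEH18} showed that local search for \pav is fast and remains proportional if it only makes swaps that gain at least $n/k^2$, where $n$ is the number of agents. Without this threshold, \citet{KE24} proved a lower bound of $\Omega(k^{\log k})$ swaps for lexicographic pivoting, which is still the bound reported by \citet{PVY26}. Kraiczy and Elkind asked whether best-response pivoting can also be slow, and whether some other algorithm finds a local optimum in polynomial time. They noted that each swap gains at least $1/\lcm(1,\ldots,k)$, and constructed gains of order $k^{-\log k}$. From them we take the use of dummy candidates to shift marginal scores, and of a counter in which each seat has its own pool of candidates. Forcing a long ascent by scoring states by their position on an induced path is also a known device; see \citet{Kaz24}. We need such a path to be described by pairwise terms that are barely larger than its length.

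\section{Formal Background}

An election consists of agents $N=\{1,\ldots,n\}$, a set $C$ of $m$ candidates, a ballot $A_i\subseteq C$ for each agent, and a number $k\le m$. Agents are unweighted and are listed one by one. The \emph{size} of the election is $s=n+m$. A \emph{committee} is a set of exactly $k$ candidates. We write $\log$ for the logarithm to base two.

\subsection{Proportional Approval Voting and Thiele Rules}

Let $H(j)=1+1/2+\cdots+1/j$, with $H(0)=0$. The winning committees under \pav maximize
\[
\pav(W)=\sum_{i\in N}H(|W\cap A_i|).
\]
Let $L_d=\lcm(1,\ldots,d)$. If all ballots have size at most $d$, or if $k\le d$, then every score is a multiple of $1/L_d$. The prime number theorem states that $\ln L_d=(1+o(1))d$.

A \emph{Thiele rule} has weights $1=\omega_1\ge\omega_2\ge\cdots\ge0$ and uses $\omega_1+\cdots+\omega_j$ in place of $H(j)$. Constant weights give Approval Voting (\av), and $(1,0,0,\ldots)$ gives the Chamberlin--Courant rule.

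\subsection{Complexity Classes}

The class $\Delta_2^p$ consists of the languages decidable in polynomial time with a SAT oracle. Allowing only $O(\log\nu)$ queries on inputs of length $\nu$ gives $\Theta_2^p$. For a nondecreasing function $g$, let $\Q[g]$ be the class of languages decided by a polynomial-time machine that, for some integer constant $c$, makes at most
\[
g(\nu^c)+c\log\nu
\]
adaptive queries on inputs of length $\nu\ge2$. The constant makes the class closed under polynomial-time many-one reductions. There is no constant factor in front of $g$.

The corresponding class of search problems, $\FQ[g]$, uses a \emph{witness oracle} \citep{BKT93}. This oracle returns a satisfying assignment whenever one exists, and the machine must output a correct solution whichever assignments it receives. A reduction between search problems maps instances to instances, and every solution back to a solution, in polynomial time. PLS is the class of local search problems in which a starting solution, the value of a solution, and a better neighbor (if there is one) are computable in polynomial time \citep{JPY88}.

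\section{Winner Determination}

We consider the search and the decision form of the problem.

\medskip\noindent
\textbf{Name:} \textsc{Winner Determination (WD)}.\\
\textbf{Input:} An election.\\
\textbf{Task:} Output any winning committee.

\medskip\noindent
\textbf{Name:} \textsc{Candidate Winner (CW)}.\\
\textbf{Input:} An election and a candidate $p$.\\
\textbf{Question:} Does some winning committee contain $p$?

\medskip
A \emph{ballot bound} is a nondecreasing, polynomially bounded integer function $d(s)\ge2$ that is computable in time polynomial in $s$. An election of size $s$ \emph{obeys} it if all ballots have size at most $d(s)$.

\begin{theorem}\label{thm:main}
Let $d$ be a ballot bound and let $g(s)=\log L_{d(s)}$. For \pav on elections obeying $d$, CW is $\Q[g]$-complete and WD is $\FQ[g]$-complete. Hardness holds even if each candidate is approved by at most three agents and, for CW, even if $p$ belongs to all winning committees or to none.
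\end{theorem}

\begin{corollary}\label{cor:main}
CW for \pav is $\Delta_2^p$-complete. For every fixed $d\ge2$, it is $\Theta_2^p$-complete on ballots of size at most $d$. Both statements hold with at most three approvals per candidate.
\end{corollary}

The corollary follows because $g(s)=\Theta(d(s))$. The cases that the theorem leaves out are easy. With ballots of size one, \pav is \av. With at most two approvals per candidate, \citet{LaSo26} solve WD in polynomial time, even if each agent has her own nonincreasing weight sequence. This also solves CW: to find the best committee containing $p$, delete $p$, lower $k$ by one, and drop the first weight of each agent who approved $p$.

\subsection{Encoding Weights}

We start with an elementary form of the partial fraction expansion. What matters is that its coefficients are small, since they will count agents.

\begin{lemma}\label{lem:digits}
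Let $a_1,\ldots,a_r$ be rationals, let $D_j$ be the least common denominator of $a_1,\ldots,a_j$, and let $D_0=1$. For every multiple $x$ of $1/D_r$ there are integers $0\le z_j<D_j/D_{j-1}$ such that $\sum_j z_ja_j-x\in\Z$. They can be found in time polynomial in the input length and $\max_j D_j/D_{j-1}$. If $a_j=1/q$ for a positive integer $q$, then $z_j<q$.
\end{lemma}

\begin{proof}
The numbers $1,a_1,\ldots,a_j$ generate the additive group $G_j=(1/D_j)\Z$. Hence $G_r/G_{r-1}$ has order $D_r/D_{r-1}$ and is generated by $a_r$. By trying each $0\le z_r<D_r/D_{r-1}$ we find one with $x-z_ra_r\in G_{r-1}$. We continue in this way down to $G_0=\Z$. Finally, if $a_j=1/q$ then $D_j/D_{j-1}$ divides $q$.
\end{proof}

The next lemma is the argument of \citet{Kre88}, phrased for independent sets. We include it because we need the exact size of the weights. We call an independent set of maximum weight \emph{optimal}.

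\begin{lemma}\label{lem:oracle}
Fix a polynomial-time machine $M$ with a witness oracle. Given an input $x$ and a polynomially large bound $q$ on the number of queries of $M$ on $x$, we can construct in polynomial time a graph with integer vertex weights in $[1,2^{q+1}]$ such that a valid run of $M$ on $x$ can be read off every optimal set. If $M$ decides a language, we also obtain an edge $v^+v^-$ such that every optimal set contains $v^+$ if $x$ is accepted, and $v^-$ otherwise.
\end{lemma}

\begin{proof}
We may assume that $M$ respects its time bound and makes exactly $q$ queries, whatever answers it gets. Build a circuit of fan-in at most two that takes strings $y_1,\ldots,y_q$ and simulates $M$ on $x$. If $y_i$ satisfies the $i$th query, the circuit answers with $y_i$ and sets $b_i=1$. Otherwise it answers ``unsatisfiable'' and sets $b_i=0$. On an input maximizing $\sum_i2^{q-i}b_i$, all answers are correct. Indeed, if the $i$th answer were wrong, replacing $y_i$ by a satisfying assignment would preserve $b_1,\ldots,b_{i-1}$ and raise $b_i$.

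Create a vertex for each row of the truth table of each gate, with two rows for each input gate. Join two vertices if they assign different values to some gate. The rows of one gate form a clique, and the independent sets meeting all these cliques are exactly the evaluations of the circuit. Give every vertex weight $2^q$, and add $2^{q-i}$ to the rows with output $1$ of the gate computing $b_i$. The additions within an independent set total less than $2^q$. Thus the optimal sets are the evaluations maximizing $\sum_i2^{q-i}b_i$. For the last claim, let the acceptance bit be the output of a NOT gate, and let $v^+$ and $v^-$ be its rows with outputs $1$ and $0$.
\end{proof}

\subsection{Three Approvals per Candidate}

The following reduction is the core of the proof. With only three approvals per candidate, we cannot enforce constraints by adding many copies of an agent. Instead we spread each weight around a cycle of candidates, in such a way that no arc of the cycle carries much net weight.

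\begin{lemma}\label{lem:reduction}
Let $d\ge2$ and $U\ge1$ be integers, and let $G=(V,E)$ have integer vertex weights $1\le w_v\le UL_d$. In time polynomial in $|V|$, $d$ and $U$, we can construct an election with ballots of size at most $d$ and at most three approvals per candidate, such that every \pav winning committee $W$ can be decoded in polynomial time into an optimal set $I$ of $G$. Given an edge $v^+v^-$, we can also name a candidate $p$ such that $v^+\in I$ implies $p\in W$, and $v^-\in I$ implies $p\notin W$.
\end{lemma}

\begin{proof}
Write $L=L_d$. We may split a vertex into pairwise nonadjacent copies that have the same neighbors and share its weight in positive integer parts. An optimal set contains all of the copies or none, so this preserves the optimal sets. Any copies of $v^+$ and $v^-$ can take over their roles. If $d\le7$ then $L\le420$, and with at most $420U$ copies per vertex we make all weights $1$. If $d\ge8$ then $60$ divides $L$, and with at most $60U$ copies per vertex we make all weights at most $L/60$.

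\medskip\noindent\textbf{Case 1: $d\le7$ and all weights are $1$.}
We combine a standard degree reduction with a variant of the election of \citet{AGG14}. Let $\delta_v=\max(1,\deg v)$. Replace each vertex $v$ by a path on $2\delta_v-1$ vertices, and call the vertices in odd positions \emph{ports}. Assign a different port of $v$ to each edge at $v$, and join the two ports of each edge. The resulting graph $G'$ has maximum degree at most three. Let $p$ be the port of $v^+$ for the edge $v^+v^-$.

For an independent set $S$ of $G'$, let $I(S)$ be the set of vertices of $G$ all of whose ports lie in $S$. Then $I(S)$ is independent and
$|S|\le\sum_v(\delta_v-1)+|I(S)|$.
Every independent set of $G$ arises in this way with equality: take the ports on the paths of its members, and the non-ports on the other paths. Hence $I(S)$ is optimal whenever $S$ is maximum. Moreover, $v^+\in I(S)$ implies $p\in S$, and $v^-\in I(S)$ implies $p\notin S$.

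Let $G'$ have $\mu$ vertices, and form $G''$ by adding $\mu$ disjoint edges on new vertices. Its independence number $\alpha$ lies between $\mu$ and $2\mu$. The candidates are the vertices of $G''$, and $k=2\mu$. For each edge, one agent approves its endpoints. We add singleton ballots until every candidate has three approvals. A committee $W$ spanning $e(W)$ edges then has score $3k-e(W)/2$.

Start from a maximum independent set of $G''$ and add the missing endpoints of $k-\alpha\le\mu$ new edges. This gives a committee spanning $k-\alpha$ edges, so every winning committee $W$ has $e(W)\le k-\alpha$. Delete one endpoint of each edge spanned by $W$, never deleting $p$. At least $\alpha$ vertices remain, so they form a maximum independent set of $G''$. Its restriction $S$ to $G'$ is maximum in $G'$, and contains $p$ exactly if $W$ does. We return $I(S)$.

\medskip\noindent\textbf{Case 2: $d\ge8$ and $\varepsilon_v:=w_v/L\le1/60$ for all $v$.}

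\smallskip\noindent\emph{Expanding a weight.}
Fix $v$. The numbers $1/5,\ldots,1/d$ have least common denominator $L$. Lemma~\ref{lem:digits} therefore gives integers $0\le z_q<q$ and $0\le a<d$ with
$\sum_{q=5}^d z_q/q=\varepsilon_v+a$.
So $\varepsilon_v$ is a sum of $O(d^2)$ terms: $z_q$ copies of $1/q$ for each $q$, and $5a$ copies of $-1/5$.

Order the terms by taking a negative term whenever the running sum is at least $1/5$, and a positive term otherwise. As long as any term remains, one of the required sign remains, because the total lies strictly between $0$ and $1/5$. All running sums then lie in $[0,2/5]$.

Now form a sequence $\beta_1,\ldots,\beta_{2\ell}$, where $\ell=\ell_v$, by concatenating pairs. Begin with one pair $(1/5,1/5)$ for each edge at $v$. Then go through the ordered terms, writing $(1/q,0)$ for a term $1/q$ and $(0,1/5)$ for a term $-1/5$. The alternating sums $\sigma_j=\sum_{i\le j}(-1)^{i+1}\beta_i$ satisfy
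\begin{equation}\label{eq:sigma}
\sigma_0=0,\qquad 0\le\sigma_j\le 2/5,\qquad \sigma_{2\ell}=\varepsilon_v.
\end{equation}

\noindent\emph{The election.}
For each $v$, create a cycle of candidates $c_1,\ldots,c_{2\ell}$, with indices taken cyclically. For an edge at $v$, the first candidate of its pair is its \emph{port} at $v$. Thus all ports have odd index. The agents are as follows.
\begin{enumerate}
\item For each cycle and each $j$, one agent approves $\{c_j,c_{j+1}\}$.
\item For each $c_j$ that is not a port and has $\beta_j=1/q>0$, one agent approves $c_j$ and $q-1$ new dummy candidates.
\item For each edge of $G$, one agent approves its two ports and four new dummy candidates.
\item For each dummy, two agents approve only that dummy.
\end{enumerate}
Every ballot has size at most $d$, and every candidate has at most three approvals. Let $k$ be the number of dummies plus $\sum_v\ell_v$. Let $p$ be the port of $v^+v^-$ at $v^+$.

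\smallskip\noindent\emph{Winning committees contain all dummies.}
A committee that misses a dummy contains more than half of some cycle, and hence two consecutive candidates of that cycle. Let $c$ be one of them. Removing $c$ costs its two agents of type (i) at most $3/2$ in total, while adding a dummy gains $2$ from the agents of type (iv). If $c$ has a third approver who approves an unelected dummy, swap $c$ for that dummy. The third approver is unaffected, and the score rises. Otherwise the third approver, if there is one, approves at least four elected dummies and loses at most $1/5$. Swapping $c$ for any missing dummy then gains at least $2-3/2-1/5>0$.

\smallskip\noindent\emph{The score.}
Let $W$ be a committee containing all dummies. On the cycle of $v$, let $\xi_j\in\{0,1\}$ indicate whether $c_j\in W$. Put $\eta_j=\xi_j$ for odd $j$ and $\eta_j=1-\xi_j$ for even $j$. Let $B_v$ be the number of cyclic indices $j$ with $\eta_j\ne\eta_{j+1}$, or equivalently with $\xi_j=\xi_{j+1}$. For bits $\xi,\xi'$ we have
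\begin{align*}
H(\xi+\xi')&=\tfrac14+\tfrac34(\xi+\xi')-\tfrac14\,\mathbf{1}[\xi=\xi'],\\
H(4+\xi+\xi')&=H(4)+\tfrac15(\xi+\xi')-\tfrac1{30}\,\xi\xi'.
\end{align*}
The total number of elected cycle candidates is fixed. So the agents of type (i) contribute a constant minus $\sum_vB_v/4$. The agents of types (ii) and (iii) contribute a constant, plus $\sum_j\beta_j\xi_j$ for each cycle, minus $e(W)/30$. Here $e(W)$ counts the edges of $G$ with both ports in $W$. Summation by parts gives
\[
\sum_j\beta_j\xi_j-\sum_{j\text{ even}}\beta_j
=\sum_{j=1}^{2\ell}\eta_j(\sigma_j-\sigma_{j-1})
=\eta_{2\ell}\,\varepsilon_v+\sum_{j=1}^{2\ell-1}\sigma_j(\eta_j-\eta_{j+1}).
\]
Therefore, for a constant $K$ independent of $W$,
\[
\pav(W)=K+\sum_v\phi_v-\frac{e(W)}{30},
\qquad
\phi_v=\eta_{2\ell}\,\varepsilon_v+\sum_{j=1}^{2\ell-1}\sigma_j(\eta_j-\eta_{j+1})-\frac{B_v}{4}.
\]

Call $v$ \emph{on} if all its $\eta_j$ equal $1$, \emph{off} if they all equal $0$, and \emph{broken} otherwise. Then $\phi_v=\varepsilon_v$ if $v$ is on, and $\phi_v=0$ if $v$ is off. If $v$ is broken, then $B_v\ge2$, and exactly $B_v/2$ of the changes around the cycle go from $1$ to $0$. By~\eqref{eq:sigma},
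\[
\phi_v\le\varepsilon_v+\frac25\cdot\frac{B_v}2-\frac{B_v}4=\varepsilon_v-\frac{B_v}{20}<0.
\]
Let $I$ be the set of vertices that are on, let $w(I)$ be its weight, and let $e_G(I)$ be the number of edges it spans. All ports of members of $I$ are elected, so
\begin{equation}\label{eq:score}
\pav(W)\le K+\frac{w(I)}{L}-\frac{e_G(I)}{30}.
\end{equation}
Equality holds exactly if no vertex is broken. Every $I\subseteq V$ comes from a committee with no broken vertex, since a cycle that is on or off takes exactly $\ell_v$ seats. If $I$ spans an edge, removing one endpoint increases the right side of~\eqref{eq:score}, because $\varepsilon_v<1/30$. Hence the winning committees are exactly those with all dummies, no broken vertex, and $I$ optimal. Such a committee contains $p$ if and only if $v^+\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scores are multiples of $1/L_{d(s)}$ between $0$ and $nm$. Binary search finds the optimum with $g(s)+O(\log s)$ queries. One more query decides whether a committee of this score contains $p$, or returns such a committee as a witness. This proves membership.

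For hardness, let $M$ be a machine for a problem in $\Q[g]$ or $\FQ[g]$, with constant $c$. Let $x$ be an input of length $\nu$, and put $D=d(\nu^c)$. Lemma~\ref{lem:oracle} gives a graph with weights at most $UL_D$, where $U=O(\nu^c)$. Apply Lemma~\ref{lem:reduction} with ballot size $D$; this takes time polynomial in $\nu$. Add agents with empty ballots until the size is at least $\nu^c$, so that the election obeys $d$. Every winning committee yields an optimal set, and hence a valid run of $M$ and its output. If $M$ decides a language, then $p$ is in every winning committee if $x$ is accepted, and in none otherwise.
\end{proof}

\citet{AGG14} also showed that it is coNP-hard to decide whether a given number of manipulators, possibly zero, can get a candidate elected under \pav. Since our reduction does not depend on tie-breaking, that problem is in fact $\Delta_2^p$-hard.

\subsection{Other Thiele Rules}

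Consider a Thiele rule other than \av, with rational weights $\omega_j$ computable in time polynomial in $j$. Let $\Lambda_j$ be the least common denominator of $\omega_1,\ldots,\omega_j$. Call the rule \emph{tame} if $\Lambda_j/\Lambda_{j-1}$ is polynomially bounded in $j$. Let $t$ be the least index with $\omega_{t+1}<1$. On ballots of size at most $t$ the rule agrees with \av.

\begin{theorem}\label{thm:thiele}
Fix a tame Thiele rule and a ballot bound with $d(s)\ge t+1$, and let $g(s)=\log\Lambda_{d(s)}$. On elections obeying $d$, CW is $\Q[g]$-complete and WD is $\FQ[g]$-complete.
\end{theorem}

\begin{proof}
It suffices to prove Lemma~\ref{lem:reduction} for this rule and $d\ge t+1$, with $\Lambda_d$ in place of $L_d$ and without the limit of three approvals. The proof of Theorem~\ref{thm:main} then applies unchanged.

Let $\gamma=1-\omega_{t+1}>0$. Create $d-1$ dummies, shared by all agents, and candidates $x_v,y_v$ for each vertex $v$. Set $k=|V|+d-1$ and $p=x_{v^+}$. Call a committee \emph{regular} if it contains all dummies and exactly one of $x_v,y_v$ for each $v$. Let $\xi_v$ indicate whether $x_v$ is elected.

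For each $v$, use Lemma~\ref{lem:digits} to write $\sum_{j\le d}z_j\omega_j=w_v/\Lambda_d+a$ with $a\in\Z$. By tameness, the $z_j$ and $|a|$ are polynomial in $d$ and $U$. For each $j$, add $z_j$ agents approving $x_v$ and $j-1$ dummies. Add $a$ ballots $\{y_v\}$ if $a\ge0$, and $-a$ ballots $\{x_v\}$ otherwise. On regular committees these agents contribute a constant plus $\xi_vw_v/\Lambda_d$.

Let $R=\lfloor U/\gamma\rfloor+1$. For each edge $uv$, add $R$ copies of each of three ballots: $\{y_u\}$, $\{y_v\}$, and $\{x_u,x_v\}$ together with $t-1$ dummies. On regular committees they contribute a constant minus $R\gamma\,\xi_u\xi_v$. Since $R\gamma>U$, the best regular committees are those for which $\{v:\xi_v=1\}$ is an optimal set.

It remains to force regularity. Let $n_0$ agents have been created so far; their total score lies in $[0,dn_0]$. For each $v$, add $R'=\lfloor dn_0/\gamma\rfloor+1$ agents approving $x_v$, $y_v$ and $t-1$ dummies. On committees containing all dummies, these agents contribute a constant minus $R'\gamma$ for each $v$ with both $x_v$ and $y_v$ elected. Among such committees, every regular one therefore beats every irregular one. Finally, if there are now $n_1$ agents, add $dn_1+1$ singleton ballots for each dummy. Then every winning committee contains all dummies.
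\end{proof}

The weights $1/(2j-1)$, $1/j^2$, and $\rho^{j-1}$ for rational $0<\rho<1$ are all tame and have $\log\Lambda_d=\Omega(d)$. So CW is $\Delta_2^p$-complete for each of these rules. For Chamberlin--Courant we have $\Lambda_d=1$, and we recover the $\Theta_2^p$-completeness result of \citet{SDM20} for approval ballots. Rounding each \pav weight up to a power of two gives $\Lambda_d\le d$, and again a $\Theta_2^p$-complete rule. The extra hardness of \pav thus comes from the denominators of its weights and not from their rate of decay.

\section{Local Search}

A \emph{swap} replaces one member of a committee by a non-member. It is \emph{improving} if it strictly increases the \pav score. Every winning committee solves the following relaxation of WD.

\medskip\noindent
\textbf{Name:} \textsc{Local Winner Determination (LWD)}.\\
\textbf{Input:} An election.\\
\textbf{Task:} Output a committee that has no improving swap.

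\medskip
We first show that swaps can simulate local search on any sum of pairwise terms.

\begin{lemma}\label{lem:local}
Let $r,d\ge2$ and $U\ge1$ be integers, and let $X_1,\ldots,X_r$ be disjoint nonempty finite sets. Let $F(x)=\sum_{i<j}f_{ij}(x_i,x_j)$ on $X_1\times\cdots\times X_r$, where the $f_{ij}$ are tables of integers of absolute value at most $UL_d$. In time polynomial in $\sum_i|X_i|$, $d$ and $U$, we can construct an election with $k=r+d-1$ and a committee $W_x$ for each assignment $x$, called regular, such that:
\begin{enumerate}
\item $\pav(W_x)-F(x)/L_d$ does not depend on $x$;
\item the improving swaps at $W_x$ lead exactly to the committees $W_y$ for which $y$ differs from $x$ in one variable and $F(y)>F(x)$;
\item every committee that is not regular has an improving swap.
\end{enumerate}
\end{lemma}

\begin{proof}
The candidates are the elements of the $X_i$ and $d-1$ dummies. The committee $W_x$ consists of $x_1,\ldots,x_r$ and all dummies. Let $\xi_a$ indicate whether $a$ is elected.

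Take $a\in X_i$ and $b\in X_j$ with $i<j$. For $1\le t\le d-1$, an agent of \emph{type $t$} approves $a$, $b$ and $t-1$ dummies. On regular committees she contributes
\[
H(t-1)+\frac{\xi_a+\xi_b}{t}-\frac{\xi_a\xi_b}{t(t+1)}.
\]
We create $z_t$ agents of each type $t$, where
\[
\sum_{t=1}^{d-1}\frac{z_t}{t(t+1)}=U+d-\frac{f_{ij}(a,b)}{L_d}.
\]
To find the $z_t$, note that the numbers $t(t+1)$ have least common multiple $L_d$. Lemma~\ref{lem:digits} solves the equation modulo $1$ with a left side smaller than $d$. The right side lies in $[d,2U+d]$, so the deficit is a nonnegative integer of size at most $2U+d$. We add twice the deficit to $z_1$.

Do this for all such pairs $a,b$, creating $n_1$ agents in total. On $W_x$ they contribute a constant plus $F(x)/L_d+\sum_a\lambda_a\xi_a$, where each $\lambda_a\in[0,n_1]$ is a multiple of $1/L_d$. An agent approving $a$ and $t-1$ dummies contributes $H(t-1)+\xi_a/t$. For each non-dummy $a$, we add such agents, with $1\le t\le d$, so that their coefficients $1/t$ sum to $n_1+d-\lambda_a$. Again Lemma~\ref{lem:digits} does this modulo $1$, and agents with $t=1$ fill the deficit. The linear terms now sum to the constant $r(n_1+d)$, which gives (i).

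Let $n_2$ be the number of agents so far. Partition the candidates into $k$ \emph{blocks}: the sets $X_i$ and the single dummies. For each block, add $2n_2+1$ agents approving exactly that block. This preserves (i). An irregular committee misses one block and meets another at least twice. Moving a seat from the latter to the former gains at least $(2n_2+1)/2$ from the new agents, and costs each earlier agent at most $1$. This proves (iii). At a regular committee, a swap between different blocks loses $(2n_2+1)/2$ from the new agents and gains at most $n_2$ from the others. Together with (i), this proves (ii).
\end{proof}

\begin{theorem}\label{thm:pls}
LWD for \pav is PLS-complete.
\end{theorem}

\begin{proof}
Scores and swaps can be computed in polynomial time, so the problem is in PLS. Given a graph with integer edge weights $w_{ij}$ in binary, it is PLS-complete to find a cut whose weight cannot be increased by moving one vertex \citep{SY91}. Give each vertex a two-valued variable for its side. Let $f_{ij}$ equal $w_{ij}$ if $ij$ is an edge whose ends lie on different sides, and $0$ otherwise. Let $U=1$, and let $d\ge2$ be least with $L_d\ge\max|w_{ij}|$. Then $d$ is at most linear in the input length. By Lemma~\ref{lem:local}, the committees without an improving swap are exactly the $W_x$ for which $x$ is a locally optimal cut.
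\end{proof}

We now determine how many swaps local search can need. A counter with binary digits would spend a constant fraction of the seats on its digits. We use base $k$ instead, which leaves almost all seats for dummies.

\begin{theorem}\label{thm:steps}
Every sequence of improving swaps has length at most $nH(k)L_k=n\,e^{(1+o(1))k}$. Conversely, for every sufficiently large $k$, there is an election with $k$ seats and size polynomial in $k$, and a committee from which the maximal sequence of improving swaps is unique and has length at least $e^{(1-o(1))k}$.
\end{theorem}

\begin{proof}
Scores lie in $[0,nH(k)]$ and are multiples of $1/L_k$. This gives the upper bound.

\smallskip\noindent\emph{The counter.}
Fix integers $b\ge2$ and $h\ge1$. For each \emph{level} $i=1,\ldots,h$, take two variables $u_i,v_i$ with values in $\Z_{3b}$. We also fix the constants $u_{h+1}=1$ and $v_{h+1}=0$. For $a\in\Z_{3b}$ define the arc
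\[
J(a)=\{ab,\,ab+1,\,\ldots,\,ab+b\}\subseteq\Z_{3b}.
\]
Note that $J(a-1)\cap J(a)=\{ab\}$. An assignment is \emph{feasible} if, for all $i\le h$,
\[
u_i-v_i\in\{0,1\}\qquad\text{and}\qquad u_i,v_i\in J(u_{i+1}-1)\cap J(v_{i+1}).
\]
These are five conditions per level, each on at most two variables.

Call level $i$ \emph{open} if $u_i\ne v_i$, and \emph{closed} otherwise. Let $t_i$ be $1$ for open levels and $0$ for closed ones. Let the \emph{offset} $o_i\in\{0,\ldots,3b-1\}$ be the residue of $v_i-bv_{i+1}$. Put $\ell_0=0$ and $\ell_i=b\ell_{i-1}+2$, and define
\[
P=\sum_{i=1}^h(t_i+\ell_io_i).
\]
Then $0\le P\le3bh\ell_h$. Let $F$ be $P$ minus a penalty of $3bh\ell_h+1$ for each violated condition. Thus $F$ is a sum of pairwise tables with entries $O(bh\ell_h)$; terms in a single variable are absorbed into any table containing that variable. Moreover, $F$ is negative exactly on infeasible assignments. The all-zero assignment is feasible and has $F=0$, so an ascent from it stays feasible.

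In a feasible assignment, for every $i\le h$,
\begin{equation}\label{eq:closed}
\text{if level $i+1$ is closed, then } u_i=v_i=bv_{i+1}.
\end{equation}
Hence the open levels are $j,\ldots,h+1$ for some $j$.

\smallskip\noindent\emph{Moves.}
Two feasible assignments that differ in a single variable differ by $\pm1$ in that variable. Call the move in the direction $+1$ \emph{forward}. A forward move either opens a level $i$ by incrementing $u_i$, or closes it by incrementing $v_i$.

Opening a level changes no offset, so it raises $F$ by $1$. Suppose that closing level $i$ takes $v_i$ from $a$ to $a+1$. Both values lie in $J(v_{i+1})$, so $o_i$ rises by $1$. If $i>1$, then~\eqref{eq:closed}, applied after the move, shows that $u_{i-1}=v_{i-1}=(a+1)b$. So $o_{i-1}$ falls from $b$ to $0$. For every $i\ge1$, the change in $F$ is therefore $-1+\ell_i-b\ell_{i-1}=1$. It follows that the improving moves are exactly the forward moves, and each gains $1$.

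Let $j$ be the lowest open level. By~\eqref{eq:closed}, only level $j-1$ can be opened, and only level $j$ can be closed.
\begin{itemize}
\item Opening level $j-1$ is feasible exactly if $j>1$ and $o_{j-1}<b$. Indeed, this says that $u_{j-1}+1\in J(v_j)$, and the conditions on the level below only become weaker.
\item Closing level $j$ is feasible exactly if $j\le h$ and either $j=1$ or $o_{j-1}=b$. Indeed, the new value of $v_j$ is $u_j$, which already lies in the required arcs. If $j>1$, level $j-1$ must also sit at the single point $bu_j$, which means $o_{j-1}=b$.
\end{itemize}
So there is exactly one improving move unless $j=h+1$ and $o_h=b$. In that case there is none, and $F=b\ell_h$. The ascent from the all-zero assignment is thus unique, and its length is
\[
b\ell_h=2(b+b^2+\cdots+b^h)\in[2b^h,4b^h].
\]

\noindent\emph{Parameters.}
Let $b=k$, and let $h$ be the largest integer with $2h<k$ and $k^h\le L_{k-2h+1}$. For large $k$ we have $h\ge1$. Since $k^h\le L_k$, we also have $h=O(k/\log k)$. The maximality of $h$ now gives
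\[
k^{h+1}>L_{k-2h-1}=e^{(1-o(1))k}.
\]
Put $r=2h$ and $d=k-2h+1$. The table entries of $F$ are $O(hk^h)=O(k)\cdot L_d$, and each variable has $3k$ values. Lemma~\ref{lem:local} therefore gives an election of size polynomial in $k$ with $r+d-1=k$ seats. From the committee of the all-zero assignment, the maximal improving sequence is unique and has at least $2k^h\ge e^{(1-o(1))k}$ swaps.
\end{proof}

Since there is never a choice of swap, the lower bound holds for best-response, lexicographic and randomized pivoting alike.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
Ballot size & CW & LWD\\
\midrule
$d=1$ & in P & polynomial time\\
$2\le d=O(\log s)$ & $\Theta_2^p$-complete & polynomial time\\
$d=\Theta(\log^i s)$, $i\ge2$ & $\mathrm{P}^{\mathrm{NP}[O(\log^i\nu)]}$-complete & quasi-polynomial time\\
unrestricted & $\Delta_2^p$-complete & PLS-complete\\
\bottomrule
\end{tabular}
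\caption{The complexity of \pav by ballot size. The CW column is unchanged if each candidate has at most three approvals. The upper bounds for LWD hold because local search makes at most $nmL_d$ swaps.}
\label{tab:summary}
\end{table}

\section{Conclusions}

We have determined the complexity of winner determination for \pav under every bound on the ballot size (Table~\ref{tab:summary}). It rises from $\Theta_2^p$ to $\Delta_2^p$ with the common denominator of the harmonic weights, and three approvals per candidate suffice for hardness throughout. The same denominator governs local search, which is PLS-complete and takes $e^{(1+o(1))k}$ swaps in the worst case on elections of polynomial size. Two questions remain open: whether manipulating \pav is harder still than determining its winners, and how to classify the Thiele rules that are not tame.

\end{document}
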